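# On fibrations of projective varieties with pseudo-effective tangent sheaf

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study arbitrary fibrations of a projective klt variety with pseudo-effective tangent sheaf, and show that all one-forms on the fibers come from a quasi-étale cover of the total space. In particular, every fibration of a rationally connected manifold with pseudo-effective tangent bundle has rationally connected general fibers. As an application, a variety of Calabi–Yau type with pseudo-effective tangent sheaf is covered by the product of an abelian variety and a variety of Fano type. For varieties of Calabi–Yau type, this answers the question of Hosono, Iwai and Matsumura on the bigness of the anticanonical divisor.

## 1. Introduction

### 1.1. Motivation

This paper concerns the rationally connected part of a projective variety with pseudo-effective tangent sheaf.

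By [DPS94], a projective manifold with nef tangent bundle has a finite étale cover that fibers over an abelian variety with Fano fibers. For pseudo-effective tangent bundles, [HIM22] gives the same fibration with rationally connected fibers. Matsumura [Mat23] showed that the minimal model program (MMP) breaks a klt variety with pseudo-effective tangent sheaf into Fano varieties and a Q-abelian variety. Matsumura and Zhong [MZ26a] then extended the fibration theorem to klt varieties (see also [IMZ23]).

These theorems use the fact that pseudo-effectivity descends to the *base* of a fibration. They say little when the variety is itself rationally connected, and the last step of [DPS94] has had no counterpart.

**Problem 1.1** ([HIM22, Problem 3.13]; see also [Mat22] and [MZ26a, Problem 1.3]). Let $X$ be a rationally connected manifold with pseudo-effective tangent bundle. Is $-K_X$ big?

The answer is affirmative if $T_X$ is nef [DPS94], if $X$ is almost homogeneous [FZ13], or if $X$ has an int-amplified endomorphism [Yos21]. The proof in [DPS94] uses Chern number inequalities, which are not available for pseudo-effective bundles.

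The building blocks given by the MMP do not decide the question either. The universal plane cubic in $\mathbb P^9\times\mathbb P^2$ is a $\mathbb P^8$-bundle over $\mathbb P^2$, yet its anticanonical divisor defines an elliptic fibration. One therefore needs to know which varieties can occur as the *fibers* of a fibration.

### 1.2. Main results

Let $q(X)$ be the irregularity of a resolution of $X$, and let $\hat q(X)$ be its supremum over all finite quasi-étale covers of $X$.

**Theorem 1.2.** *Let $X$ be a projective klt variety with pseudo-effective tangent sheaf, and let $g\colon X\dashrightarrow Z$ be an almost holomorphic fibration with general fiber $F$. Then there is a finite quasi-étale cover $X''\to X$ such that the general fiber $F''$ of the Stein factorization of $X''\dashrightarrow Z$ has the following properties:*

1. *$q(F'')=\hat q(F)$;*
2. *the restriction $H^0(X'',\Omega^{[1]}_{X''})\to H^0(F'',\Omega^{[1]}_{F''})$ is surjective.*

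*In particular, $\hat q(F)\le \hat q(X)$. If $X$ is smooth and rationally connected, then $F$ is rationally connected.*

The pencil of cubics on $\mathbb P^2$ shows that $g$ must be almost holomorphic. The universal cubic has nonzero vector fields, so the pseudo-effectivity of $\mathcal O_{\mathbb P(T_X)}(1)$ would not suffice. The conclusion does not follow from the bigness of $-K_X$ either: consider $\mathbb P(\mathcal O\oplus L)$ over a rational elliptic surface, with $L$ ample.

Applied to the anticanonical fibration, the theorem leads to the following analog of the structure theorem of [DPS94].

**Theorem 1.3.** *Let $X$ be a projective klt variety of Calabi–Yau type with pseudo-effective tangent sheaf. Then some finite quasi-étale cover of $X$ is the product of an abelian variety and a variety of Fano type.*

**Theorem 1.4.** *Let $X$ be a rationally connected manifold with pseudo-effective tangent bundle. Assume that some variety occurring in a $K_X$-MMP, possibly $X$ itself, is of Calabi–Yau type. Then $-K_X$ is big.*

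Theorem 1.4 covers all surfaces, and all manifolds with an MMP ending in a Fano variety.

We do not settle Problem 1.1 in full. Proposition 4.1 reduces it to the Mori fiber space at the end of the MMP, and Proposition 4.2 settles it when that space has a klt model with semiample anticanonical divisor. We do not prove that such a model always exists. For varieties of Calabi–Yau type it is provided by the nonvanishing and abundance theorems that appeared as preprints in 2026 (Theorem 4.4). This is our only use of those theorems, and Theorem 1.2 and Propositions 4.1 and 4.2 are independent of them.

The strategy for Theorem 1.2 has two parts. We first show that the first cohomology of the fibers has finite monodromy. If it does not, the Kodaira–Spencer class of a one-form defines a nontrivial affine bundle over the fiber. Symmetric tensors on $X$ restrict to polynomial functions on this bundle. We use a different embedding of the bundle into $T^*X$ at each point of a test curve, which is allowed because leading terms do not depend on the embedding. The resulting degree estimate contradicts a slope inequality in the style of [Bos01], and no analysis of singular fibers is needed. We then show, by a Wronskian argument, that the cover on which the one-forms are defined is unramified in codimension one.

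Section 2 contains preliminaries and a multiplicity estimate. Section 3 proves Theorem 1.2, and Section 4 proves Theorems 1.3 and 1.4.

### Notation

We work over $\mathbb C$. A fibration has connected general fibers. It is *almost holomorphic* if it is a proper morphism over a dense open subset of the base. A *birational contraction* is a birational map whose inverse contracts no divisor.

A variety $X$ is of *Calabi–Yau type* (resp. *Fano type*) if there is a $\mathbb Q$-divisor $\Delta\ge0$ such that $(X,\Delta)$ is klt and $K_X+\Delta\sim_{\mathbb Q}0$ (resp. $-(K_X+\Delta)$ is ample). We often omit pull-backs of line bundles from the notation.

## 2. Symmetric tensors and functions on affine bundles

### 2.1. Pseudo-effective tangent sheaves

Let $X$ be a normal projective variety. By [Mat23, Proposition 2.4], the sheaf $T_X$ is pseudo-effective if and only if there is an ample line bundle $A$ such that $\mathrm S^{[m]}T_X\otimes A$ is generically generated by global sections for every $m$. We take $A$ very ample and put
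$$S_m(X):=H^0(X,\mathrm S^{[m]}T_X\otimes A).$$
We regard $s\in S_m(X)$ as an $A$-valued function $\xi\mapsto s(\xi)$ on $T^*X_{\rm reg}$ that is homogeneous of degree $m$ on the fibers. The following facts are standard (cf. [HIM22, MZ26a]).

**Lemma 2.1.** *Assume that $T_X$ is pseudo-effective.*

1. *Finite quasi-étale covers of $X$, images of $X$ under birational contractions, and very general fibers of almost holomorphic fibrations of $X$ have pseudo-effective tangent sheaf.*
2. *If $X$ is klt, then its Albanese morphism is surjective. Hence $\hat q(X)\le\dim X$.*

*Proof.* (1) Sections can be pulled back to a quasi-étale cover. Under a birational contraction they push forward to sections twisted by a fixed Weil divisor, which we enlarge to an ample Cartier divisor.

If $F$ is a very general fiber of codimension $k$, then $T_X|_F$ is pseudo-effective. So are its exterior powers, by the usual argument for weak positivity [Vie95]. The normal bundle of $F_{\rm reg}$ is trivial, so $\bigwedge^{k+1}T_X|_F$ surjects onto $T_F$ over $F_{\rm reg}$.

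(2) Otherwise, by Ueno's theorem, $X$ dominates a positive-dimensional variety of general type. Then some $\Omega^p_X$ has a line subsheaf of positive degree on a very general complete intersection curve. But $T_X$ is nef on such a curve. ∎

### 2.2. A multiplicity estimate

In this subsection, we bound the vanishing order of polynomial functions on an affine bundle. The proof is modeled on the rigidity of currents in [DPS94, Example 1.7] and on the classical theory of toroidal groups.

**Lemma 2.2.** *Let $V\to B$ be a surjective morphism from a normal projective variety to an abelian variety. Let $I$ be a finite-dimensional vector space, and let $\kappa\in H^1(B,\mathcal O_B)\otimes I$ be a class for which $I^*\to H^1(B,\mathcal O_B)$ is injective. Let $\mathcal T\to V$ be the pull-back of the $I$-torsor defined by $\kappa$.*

*Fix a smooth point $p\in\mathcal T$ and a line bundle $M$ on $V$. Then the nonzero sections of $M$ on $\mathcal T$ of degree at most $m$ along the fibers vanish at $p$ to order $o(m)$, uniformly in the section.*

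*Proof.* We may assume that $V$ is smooth. Compactify $\mathcal T$ to a projective bundle with divisor at infinity $\Sigma$. The sections in question are those of $m\Sigma+M$.

Suppose that infinitely many $m$ admit a section $r_m$ vanishing at $p$ to order at least $\delta m$, where $\delta>0$. A subsequence of the currents $\frac1m[\operatorname{div}r_m]$ converges to a closed positive current $[\Sigma]+dd^cu$ with Lelong number at least $\delta$ at $p$. Thus $u$ is plurisubharmonic (psh) on $\mathcal T$, has at most logarithmic growth, and satisfies $u(p)=-\infty$. It suffices to show that $u$ is constant.

The torsor $\mathcal G\to B$ defined by $\kappa$ is a commutative group, an extension of $B$ by $I$. Write $\mathcal G=\mathbb C^N/\Lambda$, so that $\mathbb C^N=\Lambda_{\mathbb R}\oplus I$. The subspace $\Lambda_{\mathbb R}$ spans $\mathbb C^N$ over $\mathbb C$. Indeed, a nonzero linear form vanishing on $\Lambda$ would define a homomorphism $\mathcal G\to\mathbb C$, whose restriction to $I$ would be a nonzero element of $I^*$ killing $\kappa$.

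Take the maximum of $u$ along the fibers of the proper surjection $\mathcal T\to\mathcal G$, and then along the orbits of the compact group $\Lambda_{\mathbb R}/\Lambda$. This gives a psh function on $\mathbb C^N$ that is invariant under $\Lambda_{\mathbb R}$. Since $\Lambda_{\mathbb R}+i\Lambda_{\mathbb R}=\mathbb C^N$, it is a convex function on $\mathbb C^N/\Lambda_{\mathbb R}\cong I$. It has at most logarithmic growth, so it is constant. Therefore $u$ attains its maximum on $\mathcal T$ and is constant. ∎

## 3. One-forms on the fibers

In this section, we prove Theorem 1.2. We may assume that $0<\dim Z<\dim X$.

### 3.1. Covers adapted to a fibration

**Setting 3.1.** Let $X$ and $g$ be as in Theorem 1.2. Let $\pi\colon X'\to X$ be a normal finite Galois cover with group $\Gamma$, none of whose branch divisors dominates $Z$. Let $g'\colon X'\dashrightarrow Z'$ be the Stein factorization of $g\circ\pi$. Let $Y\to X'$ be a $\Gamma$-equivariant resolution on which $g'$ becomes a morphism.

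We choose a smooth dense open subset $Z^\circ\subset Z'$ over which $g'$ is proper and $Y$ is smooth. After shrinking $Z^\circ$, every fiber $V$ of $g'$ over $Z^\circ$ satisfies the following:

- $V$ is a klt quasi-étale cover of a fiber of $g$;
- the complement of $V_0:=V\cap\pi^{-1}(X_{\rm reg})$ has codimension at least two in $V$;
- $\pi$ is étale and $g'$ is smooth along $V_0$.

By *the monodromy* we mean that of the local system $z\mapsto H^1(Y_z,\mathbb Z)$ on $Z^\circ$.

**Lemma 3.2.** *The cover $\pi$ can be chosen so that $q(V)=\hat q(F)$.*

*Proof.* Quasi-étale covers of $F$ correspond to subgroups of finite index in $\pi_1(F_{\rm reg})$. The irregularity of a cover is half the first Betti number of the subgroup. Over a dense open subset of $Z$, the map $X_{\rm reg}\to Z$ is a topological fiber bundle. Hence $\hat q(F)$ is the same for all general $F$, and it is finite by Lemma 2.1. It is attained by a characteristic subgroup $N$ of finite index, because $\pi_1(F_{\rm reg})$ is finitely generated.

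After shrinking the base and making a finite étale base change, the bundle has a section. Its fundamental group is then $\pi_1(F_{\rm reg})\rtimes\pi_1(\text{base})$. The subgroup $N\rtimes\pi_1(\text{base})$ defines a finite étale cover of an open subset of $X$. Let $X'$ be the normalization of $X$ in its Galois closure. ∎

### 3.2. Finiteness of the monodromy

**Proposition 3.3.** *In Setting 3.1, the monodromy is finite.*

*Proof.* Suppose that it is infinite.

*Step 1: a line bundle of one-forms with positive degree.* Let $x\colon C\to X'$ be the inverse image of a very general complete intersection curve in $X$. By the Lefschetz theorem, the induced variation of Hodge structure on an open subset of $C$ has infinite monodromy. We freely replace $C$ by finite covers, and so assume that the local monodromies are unipotent.

Let $\mathbb E$ be the canonical extension to $C$ of the Hodge bundle with fibers $H^0(Y_z,\Omega^1)$, and let $\theta$ be its Higgs field. If $\theta$ vanished, the monodromy would preserve both a lattice and the Hodge metric, and would be finite. Hence $\theta\ne0$. By Griffiths' curvature formula and the norm estimates of [Sch73], we have $\deg\mathbb E>0$, and every line subbundle killed by $\theta$ has degree at most zero (see [Zuo00]).

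Since $\mathbb E^*$ is not nef, after a further cover $\mathbb E$ has a line subbundle of degree $e>0$. Let $\omega$ be a nonzero rational section of this subbundle, with divisor $\sum_v n_v\,v$. Then
$$\sum_v n_v=e>0\qquad\text{and}\qquad\theta(\omega)\neq0 .$$
We write $K=\mathbb C(C)$ and let $t_v$ be a uniformizer at $v\in C$.

*Step 2: the affine bundle of lifts.* Regard $x$ as a $K$-point of $X'$. Let $V_K$ be the fiber over $z=g'(x)$, let $B$ be its Albanese variety, and put $W=T^*_zZ'$. The morphism $V_K\to B$ is surjective by Lemma 2.1. On $(V_K)_0$ we have the exact sequence
$$0\to W\otimes\mathcal O\to\pi^*\Omega_X\to\Omega_{V_K}\to0 .$$
The lifts of $\omega$ to $\pi^*\Omega_X$ form a $W$-torsor. It is the restriction of the corresponding torsor on $Y_z$, whose class
$$\kappa\in H^1(Y_z,\mathcal O)\otimes W=H^1(B,\mathcal O)\otimes W$$
is the cup product of $\omega$ with the Kodaira–Spencer class. Contracting $\kappa$ with the tangent direction of $C$ gives $\theta(\omega)$, so $\kappa\ne0$.

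Let $0\ne I\subset W$ be the smallest subspace such that $\kappa\in H^1(B,\mathcal O)\otimes I$. Let $\mathcal T\to V_K$ be the associated $I$-torsor, and fix $p\in\mathcal T(K)$ over $x$. For each covector $\xi$ of $X$ at the $K$-point $\pi(x)$ that restricts to $\omega(x)$, we obtain an $I$-equivariant $K$-morphism
$$\iota_\xi\colon\mathcal T|_{(V_K)_0}\to (T^*X_{\rm reg})_K,\qquad\iota_\xi(p)=\xi,$$
whose values are lifts of $\omega$.

Let $R^k_d$ be the $K$-vector space of sections of $A^k$ on $\mathcal T$ of degree at most $d$ along the fibers. Taking leading forms gives an injection
$$R^k_d/R^k_{d-1}\hookrightarrow \mathrm S^dI^*\otimes H^0(V_K,A^k).$$
For $s\in S_d(X)$, the section $s\circ\iota_\xi$ extends by normality to an element of $R^1_d$. Its leading form is the restriction $s|_I$ of $s$ to the conormal directions $I$. In particular, **the leading form does not depend on $\xi$.**

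*Step 3: integral lifts.* We claim that for every $v\in C$ there is a lift $\xi_v$ of $\omega(x)$ such that $t_v^{-n_v}\xi_v$ is regular at $v$ as a section of $x^*\pi^*\Omega_X$.

The curve $\pi x(C)$ avoids the singular loci of $X$ and of the foliation defined by $g$, which have codimension at least two. Choose a flow box of this foliation centered at $\pi x(v)$. For $c\ne v$ near $v$, the plaque through $\pi x(c)$ is a polydisc of fixed size in the smooth locus of a fiber of $g$. Hence it lifts to the fiber of $g'$ through $x(c)$.

The $L^2$-norm of $t_v^{-n_v}\omega$ on this polydisc is at most a constant times its Hodge norm. Since $t_v^{-n_v}\omega$ is a local section of $\mathbb E$, that norm is bounded by a power of $\log|t_v|^{-1}$ [Sch73]. By the mean value inequality, the value of $t_v^{-n_v}\omega$ at $x(c)$ satisfies a bound of the same kind. This value is meromorphic in $c$, so it is regular at $v$ as a linear form on the tangent bundle of the foliation. That bundle is a subbundle of $T_X$, so the linear form extends to $T_X$. This proves the claim.

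We use the same $\xi_v$ for all but finitely many $v$, and put $\iota_v:=\iota_{\xi_v}$.

*Step 4: Taylor coefficients.* Fix a regular system of parameters $y$ of $\mathcal T$ at $p$ and a local frame of $A$ at $x$. Each $r\in R^k_d$ has a Taylor series $\sum_\beta r_\beta y^\beta$ with $r_\beta\in K$. Given an effective divisor $G=\sum b_v\,v$ on $C$, we call $r$ *integral at $v$* if
$$\operatorname{ord}_v r_\beta\ge-b_v(k+|\beta|)\quad\text{for all }\beta. \tag{3.1}$$
Products of integral elements are integral. We claim that $G$ and $k_0$ can be chosen so that the following hold for all $d\ge0$.

(a) For every $s\in S_d(X)$ and every $v$, the element $t_v^{-dn_v}\,s\circ\iota_v\in R^1_d$ is integral at $v$.

(b) For $k\ge k_0$, the space $\mathrm S^dI^*\otimes H^0(V_K,A^k)$ is spanned by the leading forms of elements $r\in R_d^k$ such that $t_v^{db_v}r$ is integral at $v$ for every $v$.

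We use the following form of Eisenstein's theorem. Consider a $K$-morphism from a neighborhood of $p$ to an affine scheme of finite type over $\mathcal O_{C,v}$ that sends $p$ to an $\mathcal O_{C,v}$-point. Then there is a number $b$ such that every regular function pulls back to a series $f$ with $\operatorname{ord}_vf_\beta\ge-b|\beta|$. Indeed, such series form an $\mathcal O_{C,v}$-algebra, so it suffices to check finitely many generators. For a fixed morphism to a model over $C$, spreading out shows that $b=0$ works for almost all $v$. The term $b_vk$ in (3.1) absorbs the change of frame of $A^k$.

By Step 3, this applies to the morphism $t_v^{-n_v}\iota_v$ into $T^*X_{\rm reg}$. Since $s(t_v^{-n_v}\iota_v)=t_v^{-dn_v}s\circ\iota_v$, we obtain (a).

For (b), let $\mathcal V$ be the closure of $V_K$ in $X'\times C$, and let $\mathcal A$ be an ample line bundle on $\mathcal V$ extending $A$. Choose a basis of $I$. For a sufficiently large effective divisor $G'$ on $C$, the sheaf of affine functions on $\mathcal T$ extends to a vector bundle $\mathcal N$ on $\mathcal V$ with an exact sequence
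$$0\to\mathcal O_{\mathcal V}\to\mathcal N\to\mathcal O_{\mathcal V}(-G')^{\oplus\dim I}\to0 .$$
After enlarging $G'$, the point $p$ extends to a section over $C$ of the corresponding affine bundle.

The bundle $\mathrm S^d\mathcal N\otimes\mathcal A^k(dG')$ is filtered by the line bundles $\mathcal A^k(jG')$ with $j\ge0$. By Fujita's vanishing theorem, these have no $H^1$ for $k\ge k_0$, where $k_0$ is independent of $j$. Thus every global section of the top quotient, which is a direct sum of copies of $\mathcal A^k$, lifts to a global section. For large $k_0$ these sections span the required space over $K$. Eisenstein's theorem now gives (b) once $G\ge G'$ is sufficiently large.

*Step 5: comparison of degrees.* Put $h_k=h^0(V_K,A^k)$ and $\rho_d=\dim \mathrm S^dI^*$. Since $h_{k-1}/h_k\to1$, we can fix $k>k_0$ such that
$$h_{k-1}e-(h_k-h_{k-1})\deg G\ \ge\ h_ke/2 . \tag{3.2}$$

Let $\ell(m)$ be the largest vanishing order at $p$ of a nonzero element of $R^k_m$. Lemma 2.2, applied over $\overline K\cong\mathbb C$, gives $\ell(m)=o(m)$. Let $\mathcal R$ be the vector bundle on $C$ with generic fiber $R^k_m$ whose local sections are defined by the inequalities (3.1) for $|\beta|\le\ell(m)$. Taylor expansion embeds $\mathcal R$ into $\bigoplus_{|\beta|\le\ell(m)}\mathcal O_C((k+|\beta|)G)$. Hence
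$$\frac{\deg\mathcal R}{\operatorname{rank}\mathcal R}\le(k+\ell(m))\deg G=o(m). \tag{3.3}$$

The subspaces $R^k_d$ with $d\le m$ filter $\mathcal R$ by subbundles. By (b), the $d$-th graded piece $\mathcal Q_d$ has rank $\rho_dh_k$.

Since $C$ is very general, there are $s_1,\dots,s_{\rho_d}\in S_d(X)$ whose restrictions to $I$ form a basis at $x$. By (b) with $d=0$, there is a basis $\sigma_1,\dots,\sigma_{h_{k-1}}$ of $H^0(V_K,A^{k-1})$ that is integral everywhere. The elements $\sigma_j\cdot s_i|_I$ are then linearly independent over $K$. By (a), the element $t_v^{-dn_v}\sigma_j\cdot s_i|_I$ has the lift
$$t_v^{-dn_v}\sigma_j\cdot (s_i\circ\iota_v),$$
which is integral at $v$. Therefore each $\sigma_j\cdot s_i|_I$ spans a line subsheaf of $\mathcal Q_d$ of degree at least $de$.

By (b), we can complete these elements to a basis by elements that span line subsheaves of degree at least $-d\deg G$. Using (3.2), we obtain
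$$\deg\mathcal Q_d\ \ge\ d\rho_d\bigl(h_{k-1}e-(h_k-h_{k-1})\deg G\bigr)\ \ge\ d\rho_dh_ke/2 .$$
As $I\neq0$, the sequence $\rho_d$ is positive and nondecreasing. Summing over $d\le m$ gives
$$\frac{\deg\mathcal R}{\operatorname{rank}\mathcal R}\ \ge\ \frac{em}{4},$$
which contradicts (3.3). ∎

### 3.3. Absence of ramification

Replacing $\mathbb C(X')$ by its compositum with a finite Galois extension of $\mathbb C(Z)$ does not change the fibers $V$. By Proposition 3.3, we may therefore assume from now on that the monodromy is trivial.

The restriction $H^0(Y,\Omega^1)\to H^0(Y_z,\Omega^1)$ is then surjective by the theorem of the fixed part [Del71]. Its kernel is independent of $z$ and is $\Gamma$-stable. We choose a $\Gamma$-stable complement
$$U\subset H^0(Y,\Omega^1_Y),\qquad \dim U=q(V).$$

For use in Section 4, we allow a modification of $X$ in the next statement.

**Proposition 3.4.** *Let $X_0\dashrightarrow X$ be a birational contraction, possibly the identity, where $X_0$ is a normal projective variety with pseudo-effective tangent sheaf. Assume that no contracted divisor dominates $Z$. Let $\pi_0\colon X_0'\to X_0$ be the normalization of $X_0$ in $\mathbb C(X')$. Then the inertia group of every prime divisor on $X_0'$ acts trivially on $U$.*

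*Consequently, if $\Gamma_0$ is the kernel of the action of $\Gamma$ on $U$, then $X_0'/\Gamma_0\to X_0$ is quasi-étale and $q(X'_0/\Gamma_0)\ge q(V)$.*

*Proof.* Let $A_0$ be the twist in the definition of $S_m(X_0)$. As in Lemma 2.1, we may regard $S_m(X_0)$ as a subspace of $S_m(X)$. If $\xi$ is a section of $\pi^*\Omega_X$ over $V_0$, then $s(\xi)$ lies in $H^0(V,A)$, a space that does not depend on $m$. Hence there are rational sections $\sigma_1,\dots,\sigma_N$ of $\pi_0^*A_0$, linearly independent on a general fiber $V$, such that
$$s(\xi)\in\langle\sigma_1|_V,\dots,\sigma_N|_V\rangle_{\mathbb C}\quad\text{for all } m,\ s\in S_m(X_0),\ \xi\in H^0(V_0,\pi^*\Omega_X). \tag{3.4}$$

Let $\Delta\subset X_0'$ be a prime divisor whose inertia group acts nontrivially on $U$, and let $e$ be its ramification index.

*Step 1: local coordinates.* By assumption $\Delta$ does not dominate $Z'$. Thus some function in $\mathbb C(Z')$ has nonzero order along $\Delta$, and $\Delta$ is invariant under the foliation defined by $g'$. Near a general point of $\Delta$ there are analytic coordinates $(\tau,u,y)$ in which $\Delta=\{\tau=0\}$ and the plaques are the level sets of $(\tau,u)$. We trivialize $A_0$ there.

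The sheaf $\Omega^1(\log\Delta)$ is the pull-back of the logarithmic cotangent sheaf of $(X_0,\pi_0(\Delta))$. Hence the Poincaré residue has an $\mathcal O$-linear lift $\operatorname{res}\colon\Omega^1(\log\Delta)\to\mathcal O$ such that $\operatorname{res}(d\tau/\tau)=1$ and
$$\pi_0^*\Omega_{X_0}=\operatorname{res}^{-1}(\tau^e\mathcal O). \tag{3.5}$$

Call a local section of $\Omega^1(\log\Delta)$ *admissible* if it is a combination of elements of $U$, $d\tau$ and the $du_i$, with meromorphic coefficients depending only on $(\tau,u)$. On a general plaque, an admissible form agrees with a section of $\pi^*\Omega_X$ over $V_0$, so (3.4) applies to it.

*Step 2: an admissible form with nonconstant residue.* A generator of the inertia group has an eigenform $\omega\in U$ with eigenvalue different from $1$. Locally $\omega=d\varphi$ for an eigenfunction $\varphi$, which must vanish on $\Delta$. In particular, $\tau^{-1}\omega$ is admissible.

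Write $\varphi=\sum_{i\ge1}\varphi_i(u,y)\tau^i$. Since $\omega$ is nonzero on the fibers, there is a least $k\ge1$ for which $\varphi_k$ depends on $y$. Thus $\varphi=b(\tau,u)+\tau^k\chi$ with $\chi|_\Delta=\varphi_k$. The form
$$\psi:=\tau^{-k}(\omega-db)=d\chi+k\chi\,\frac{d\tau}{\tau}$$
is admissible, and its residue $k\varphi_k$ depends on $y$.

*Step 3: a uniform bound on poles.* We claim that for every admissible $\xi$ there is a constant $c$ such that
$$\operatorname{ord}_\Delta s(\xi)\ge-c\quad\text{for all $m$ and all } s\in S_m(X_0). \tag{3.6}$$

Introduce variables $\lambda,\mu$. By (3.4),
$$P:=s\Bigl(\xi+\lambda\psi+\mu\frac{d\tau}\tau\Bigr)=\sum_{j=1}^Nc_j(\tau,u;\lambda,\mu)\,\sigma_j(\tau,u,y).$$
Since the $\sigma_j$ are independent on a general plaque, some Wronskian $\det(\partial_y^{\beta_i}\sigma_j)$ is not identically zero. By Cramer's rule, each $c_j$ is a combination of the $\partial_y^{\beta_i}P$ with meromorphic coefficients that do not depend on $s$. In particular, $c_j$ is a polynomial in $(\lambda,\mu)$ with meromorphic coefficients.

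Put $\mu_0:=-\operatorname{res}\xi-\lambda\operatorname{res}\psi$. By (3.5), the substitution $\mu=\mu_0+\tau^e\nu$ makes $P$ holomorphic in $(\tau,u,y,\lambda,\nu)$. In these variables, differentiation in $y_i$ at fixed $\mu$ becomes
$$\partial_{y_i}-\tau^{-e}(\partial_{y_i}\mu_0)\,\partial_\nu .$$
Hence $(\partial_y^\beta P)|_{\mu=\mu_0}$ has order at least $-e|\beta|$ along $\Delta$. It follows that
$$\operatorname{ord}_\Delta c_j(\tau,u;\lambda,\mu_0)\ge-c',$$
where $c'$ is independent of $m$ and $s$.

If $c_j\ne0$, write $c_j=\tau^a\bigl(\bar c_j(u;\lambda,\mu)+O(\tau)\bigr)$ with $\bar c_j\neq0$. For general $\lambda$, the function $\mu_0|_\Delta$ depends on $y$, whereas $\bar c_j$ does not. Therefore $\bar c_j(u;\lambda,\mu_0|_\Delta)\not\equiv0$, and so $a\ge-c'$. Setting $\lambda=\mu=0$ proves (3.6).

*Step 4: conclusion.* Keep $\Delta$ and the eigenform $\omega$ of Step 2. For each $m$, choose $s\in S_m(X_0)$ with $s(\omega)\ne0$. We estimate the divisor of the rational section $s(\omega)$ of $\pi_0^*A_0$.

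- Along a prime divisor whose inertia group acts trivially on $U$, the form $\omega$ lies in $\pi_0^*\Omega_{X_0}$. Thus $s(\omega)$ is regular there.
- Along each of the finitely many other prime divisors, (3.6) with $\xi=\omega$ bounds the pole order independently of $m$.
- Along $\Delta$, (3.6) with $\xi=\tau^{-1}\omega$ gives $\operatorname{ord}_\Delta s(\omega)\ge m-c$.

The degree of $\operatorname{div}s(\omega)$ with respect to an ample class is independent of $m$, so this is impossible for large $m$.

Hence $\Gamma_0$ contains all inertia groups of prime divisors, and $X_0'/\Gamma_0\to X_0$ is quasi-étale. The $\Gamma_0$-invariant forms in $U$ descend to holomorphic forms on a resolution of $X_0'/\Gamma_0$. ∎

*Proof of Theorem 1.2.* Choose $\pi$ as in Lemma 3.2, make the monodromy trivial, and apply Proposition 3.4 with $X_0=X$. Put $X''=X'/\Gamma_0$.

The space $U$ descends to $X''$ and restricts injectively to $F''$, and $\dim U=\hat q(F)\ge q(F'')$. Reflexive one-forms on a klt variety extend to a resolution [GKKP11], so (1) and (2) follow.

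If $X$ is smooth and rationally connected, then it is simply connected, and hence $\hat q(F)\le\hat q(X)=0$. A very general fiber is smooth with pseudo-effective tangent bundle, so it is rationally connected by [HIM22, Theorem 1.1]. Rational connectedness is invariant in smooth families, which finishes the proof. ∎

## 4. The anticanonical divisor and the MMP

### 4.1. Exceptional divisors

In this subsection, we show that the bigness of the anticanonical divisor can be tested after running the MMP.

**Proposition 4.1.** *Let $X$ be a $\mathbb Q$-factorial terminal projective variety with pseudo-effective tangent sheaf. If a prime divisor $E$ is contracted by a birational morphism of projective varieties, then $-K_X-\varepsilon E$ is pseudo-effective for some $\varepsilon>0$.*

*Consequently, if $X\dashrightarrow X_1$ is a sequence of steps of a $K_X$-MMP and $-K_{X_1}$ is big, then $-K_X$ is big.*

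*Proof.* Put $n=\dim X$ and $r_m=\operatorname{rank}\mathrm S^mT_X$. For every $m$, choose $r_m$ sections in $S_m(X)$ that form a basis at the generic point. Fix local coordinates at the generic point of $E$ with $E=\{x_1=0\}$. Write each chosen section as
$$s=\sum_{|\beta|\le m}s_\beta\,\xi_1^{m-|\beta|}\,\xi_2^{\beta_2}\cdots\xi_n^{\beta_n},$$
where $\xi_i$ is the coefficient of $dx_i$ in a covector.

Let $a$ be the dimension of the image of $E$. Cut $X$ by $a$ very general hyperplanes pulled back from the target and by $n-2-a$ very general hyperplanes of $X$. Since $X$ is smooth in codimension two, the resulting surface lies in $X_{\rm reg}$. Its intersection with $E$ is contracted, so it contains a curve $\rho$ with $E\cdot\rho<0$. The cuts are very general, so the multiplicity of each of the countably many $s_\beta$ at a general point of $\rho$ equals $\operatorname{ord}_Es_\beta$.

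Let $P$ be the space of lines in $T^*X_{\rm reg}$, with tautological bundle $L$, so that $s$ is a section of $L^m\otimes A$. The conormal direction of $E$ lifts the normalization of $\rho$ to a curve $\nu\colon\tilde\rho\to P$ with $\deg\nu^*L\le E\cdot\rho<0$.

If $s$ has multiplicity $j$ at a general point of this curve, then its term of order $j$ is a nonzero section of $\nu^*(\mathrm S^j\Omega_P\otimes L^m\otimes A)$. Hence
$$j\,\mu_{\max}(\nu^*\Omega_P)\ \ge\ m-A\cdot\rho .$$
Thus $j\ge\delta m$ for large $m$, with a fixed $0<\delta<1$. In coordinates, this says that $\operatorname{ord}_Es_\beta\ge\delta m-|\beta|$.

The determinant of the $r_m$ chosen sections is a nonzero section of $r_m\bigl(-\frac mnK_X+A\bigr)$. It vanishes along $E$ to order at least
$$\sum_{|\beta|\le\delta m}(\delta m-|\beta|)\ \ge\ \delta'mr_m$$
for some fixed $\delta'>0$. Letting $m\to\infty$ shows that $-K_X-n\delta'E$ is pseudo-effective.

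For the second assertion, every variety in the MMP satisfies the hypotheses, by Lemma 2.1. Flips do not affect bigness. If $E$ is contracted in a divisorial step whose target has big anticanonical divisor, then $-K_X+bE$ is big for $b\gg0$. The divisor $-K_X$ is a convex combination of $-K_X+bE$ and $-K_X-\varepsilon E$, so it is big. ∎

### 4.2. Varieties of Calabi–Yau type

We prove Theorems 1.3 and 1.4 after establishing the following proposition.

**Proposition 4.2.** *Let $X_0$ be a normal projective variety with pseudo-effective tangent sheaf. Let $X_0\dashrightarrow X$ be a birational contraction onto a projective klt variety such that $-K_X$ is semiample. Then*
$$\kappa(X,-K_X)\ \ge\ \dim X-\hat q(X_0).$$

*Proof.* Let $g\colon X\to Z$ be the fibration defined by $-K_X$. We may assume that its fibers have positive dimension. A very general fiber $F$ is klt with $K_F\equiv0$, and $T_F$ is pseudo-effective by Lemma 2.1. By [Mat23, Proposition 3.3], it is a quasi-étale quotient of an abelian variety.

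Choose $\pi$ as in Lemma 3.2, with trivial monodromy. Then $q(V)=\dim F$, so $V$ is an abelian variety. If $Z$ is a point, we simply take for $X'$ an abelian Galois cover of $X$, and for $U$ the space of all its one-forms.

By Lemma 4.3 below, no contracted divisor dominates $Z$. If $Z$ is a point, then $X_0\dashrightarrow X$ is an isomorphism in codimension one and $\hat q(X_0)=\dim X$. Otherwise, Proposition 3.4 gives $\hat q(X_0)\ge q(V)=\dim F$. ∎

**Lemma 4.3.** *In the situation above, $X_0\dashrightarrow X$ contracts no divisor that dominates $Z$.*

*Proof.* Suppose that it does. Let $E$ be a prime divisor over such a divisor on the normalization $X_0'$ of $X_0$ in $\mathbb C(X')$, with local ring $\mathcal O_E$ and uniformizer $\tau$.

The variety $X'$ is smooth along the generic fiber of $g'$. A basis of $U$, together with a basis of rational one-forms on $Z'$, gives a frame $\theta_1,\dots,\theta_n$ of $\Omega_{X'}$ along that fiber. The center of $E$ on $X'$ has codimension at least two, so two local coordinates $x_1,x_2$ vanish on it.

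Choose functions $h_2,\dots,h_n$ on $X_0$ that are regular at the generic point of the image of $E$ and have algebraically independent residues. Then
$$\Theta:=\frac{dx_1}{x_1}\wedge dh_2\wedge\dots\wedge dh_n$$
generates $\Omega^n(\log E)$. The form $\theta_1\wedge\dots\wedge\theta_n$ is $x_1x_2$ times a logarithmic form along $E$. If all $dh_i$ belonged to $\sum_j\mathcal O_E\theta_j$, then $\Theta$ would be divisible by $x_2$ in $\Omega^n(\log E)$, which is absurd. Hence some $h=h_i$ satisfies
$$dh=\tau^{-k}\sum_ja_j\theta_j,\qquad k\ge1,$$
where $a=(a_j)\in\mathcal O_E^{\,n}$ has nonzero residue $\bar a$.

As in (3.4), for $s\in S_m(X_0)$ we have
$$P(\zeta):=s\Bigl(\sum_j\zeta_j\theta_j\Bigr)=\sum_{i=1}^Nc_i(\zeta)\,\sigma_i ,$$
where the $c_i\in\mathbb C(Z')[\zeta]$ are homogeneous of degree $m$, and the fixed sections $\sigma_i$ are linearly independent over $\mathbb C(Z')$.

Fix $l$ so large that all $\tau^{l-k}\theta_j$ lie in the pull-back of $\Omega_{X_0}$ at $E$. Then the coefficients of the polynomial $\nu\mapsto P(a+\tau^l\nu)$ have order at least $km$. Applying a fixed derivation of $\mathbb C(X')$ over $\mathbb C(Z')$ to the coefficients of $P$ lowers this bound by at most a constant, by the chain rule. Inverting a nonzero Wronskian of the $\sigma_i$, as in Proposition 3.4, we find
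$$\operatorname{ord}_Ec_i(a)\ge km-c$$
with $c$ independent of $m$ and $s$.

Since $E$ dominates $Z'$, the field $\mathbb C(Z')$ embeds in the residue field of $E$. For large $m$ we therefore have $c_i(\bar a)=0$ for all $i$ and all $s\in S_m(X_0)$. By the Nullstellensatz, these polynomials have a common nontrivial zero over the algebraic closure of $\mathbb C(Z')$. Thus all elements of $S_m(X_0)$ vanish on a common nonzero covector at a general point. This contradicts generic global generation. ∎

To apply Proposition 4.2 to varieties of Calabi–Yau type, we quote the following result. It combines the nonvanishing and abundance theorems of 2026 (see [Ope26, LA26, JE26]) with Hashizume's theorem that nonvanishing implies the existence of log minimal models [Has18].

**Theorem 4.4.** *Let $(X,B)$ be a projective klt $\mathbb Q$-pair such that $K_X+B$ is pseudo-effective. Then there is a birational contraction to a $\mathbb Q$-factorial klt minimal model $(X_1,B_1)$, and $K_{X_1}+B_1$ is semiample.*

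Let $(X,\Delta)$ be klt with $K_X+\Delta\sim_{\mathbb Q}0$ and $K_X$ $\mathbb Q$-Cartier. For small $\varepsilon>0$, the pair $(X,(1+\varepsilon)\Delta)$ is klt, and its log canonical divisor is $\mathbb Q$-linearly equivalent to both $\varepsilon\Delta$ and $-\varepsilon K_X$. Theorem 4.4 thus gives a birational contraction
$$X\dashrightarrow X_1,\qquad X_1\text{ klt},\quad -K_{X_1}\text{ semiample},\quad\kappa(X_1,-K_{X_1})=\kappa(X,-K_X). \tag{4.1}$$

*Proof of Theorem 1.3.* By Lemma 2.1, after passing to a quasi-étale cover we may assume that $q(X)=\hat q(X)$. By [Amb05, Theorem 4.8], an étale cover of $X$ is a product $B\times\Phi$, where $B$ is an abelian variety of dimension $q(X)$ and $\Phi$ is klt of Calabi–Yau type. Then $\hat q(\Phi)=0$, and $T_\Phi$ is pseudo-effective by Lemma 2.1.

Applying (4.1) and Proposition 4.2 to $\Phi$, we see that $-K_\Phi$ is big. Write $-K_\Phi\sim_{\mathbb Q}H+N$ with $H$ ample and $N$ effective, and let $(\Phi,\Delta)$ be a klt Calabi–Yau pair. For small $\varepsilon>0$, the pair $(\Phi,(1-\varepsilon)\Delta+\varepsilon N)$ is klt, and its anti-log canonical divisor is $\mathbb Q$-linearly equivalent to $\varepsilon H$. Hence $\Phi$ is of Fano type. ∎

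*Proof of Theorem 1.4.* Let $X^+$ be a variety of Calabi–Yau type that occurs in a $K_X$-MMP. Compose $X\dashrightarrow X^+$ with the contraction $X^+\dashrightarrow X_1$ given by (4.1). Since $X$ is smooth and simply connected, we have $\hat q(X)=0$. Proposition 4.2 shows that $-K_{X_1}$ is big, and hence so is $-K_{X^+}$. By Proposition 4.1, the divisor $-K_X$ is big. ∎
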